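\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\qc}{Q}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\thick}{thick}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cT{\mathcal T}
\def\bA{\mathbb A}\def\CC{\mathbb C}
\def\ot{\otimes}\def\oo{\infty}\def\one{\mathbf 1}

\begin{document}

\title{Morita equivalence for convolution categories and conormal arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism of perfect stacks $X\to Y$ in characteristic zero gives rise to the convolution category $\qc^!(X\times_Y X)$ of ind-coherent sheaves. We study when two such categories over the same base are Morita equivalent through their natural bimodules. The invariant is the collection of arcs of covectors on $Y$ that are conormal to $X$. Agreement of these collections is always necessary. It is sufficient if the base is quasi-smooth, or the morphisms are quasi-smooth, or the sources are smooth. No properness, flatness or surjectivity is assumed. Over a smooth base, any singular support condition may be imposed, and the zero section recovers the proper Morita equivalence of Ben-Zvi, Francis and Nadler. An example shows that sufficiency fails if no hypothesis on singularities is made.
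\end{abstract}

\maketitle

\section{Introduction}

Let $X_1\to Y$ and $X_2\to Y$ be maps of finite sets. Functions on $X_i\times_Y X_j$ are rectangular block matrices, with one block for each point of $Y$. Matrix multiplication makes $\CC[X_1\times_Y X_2]$ and $\CC[X_2\times_Y X_1]$ into bimodules over the two algebras $\CC[X_i\times_Y X_i]$. They are inverse to each other precisely when $X_1$ and $X_2$ have the same image in $Y$.

Ben-Zvi, Francis and Nadler \cite{BFN2} categorified the case $X_1=Y$ using quasicoherent sheaves, and pointed out that their result fails for ind-coherent sheaves. We will prove an ind-coherent version of the full statement. The image of $X$ in $Y$ is replaced by the image of its conormal space in the cotangent space of $Y$, and this image is measured with arcs.

\subsection{Statements of Morita equivalence}

We work over a field $k$ of characteristic zero. Schemes and stacks are derived, quasi-compact and almost of finite type, and stacks are algebraic and perfect in the sense of \cite{BFN}. A stack is \emph{bounded} if its structure sheaf has bounded cohomology, as is the case for classical and for quasi-smooth stacks. Stacks over $Y$ are assumed schematic and separated over $Y$. We write $\qc$ and $\qc^!$ for quasicoherent and ind-coherent sheaves.

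Our starting point is the following result.

\begin{theorem}[\cite{BFN2}]\label{old}
If $X\to Y$ is a proper surjection of smooth stacks, then $\qc(X)$ is a Morita equivalence between $\qc(Y)$ and $\qc(X\times_Y X)$.
\end{theorem}

Given $\pi_i:X_i\to Y$ for $i=1,2$, put $\cH_{ij}=\qc^!(X_i\times_Y X_j)$. The convolution $K*L=p_{13*}(p_{12}^!K\ot^!p_{23}^!L)$ induces a functor
$$
\mu:\cH_{12}\ot_{\cH_{22}}\cH_{21}\longrightarrow\cH_{11}.
$$
We say that $\cH_{11}$ and $\cH_{22}$ are \emph{Morita equivalent over $Y$} if $\mu$ and its counterpart with the indices exchanged are both equivalences. Tensoring with $\cH_{21}$ then identifies their $\oo$-categories of stable presentable modules.

If $Y$ is smooth, a closed conical subset $\Lambda\subset T^*Y$ defines subcategories $\cH^\Lambda_{ij}\subset\cH_{ij}$. For smooth $X_i,X_j$, these consist of the sheaves whose singular support \cite{AG} lies over $\Lambda$. In general, we impose this condition on the $!$-pullbacks to $W\times_Y W'$, for all smooth affine schemes $W$ over $X_i$ and $W'$ over $X_j$. These subcategories inherit a unital convolution (Section \ref{kernels}).

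An \emph{arc} in $Y$ is a map $y:\Spec V\to Y$, with $V$ a discrete valuation ring over $k$. A \emph{covector} along it is a class $\xi\in H^0(y^*L_Y)$, which for a scheme is simply an element of $\Omega_Y\ot V$. We call $(y,\xi)$ \emph{conormal to $X$} if, after an extension of discrete valuation rings, $y$ lifts to an arc $x$ in $X$ such that $\xi$ maps to zero in $H^0(x^*L_X)$. Let $\cN(X)$ be the collection of conormal pairs, and $\cN_\Lambda(X)$ the collection of those lying in $\Lambda$.

\begin{theorem}\label{main}
Let $X_1,X_2$ be bounded stacks over $Y$.
\begin{enumerate}
\item[(a)] If $\mu$ is an equivalence, then $\cN(X_1)\subset\cN(X_2)$.
\item[(b)] The converse holds under any one of the following assumptions:
\begin{enumerate}
\item[(1)] $Y$ is quasi-smooth,
\item[(2)] $\pi_1$ is quasi-smooth,
\item[(3)] $X_2$ is smooth.
\end{enumerate}
\item[(c)] If $Y$ is smooth and $\Lambda\subset T^*Y$ is closed and conical, then $\cH^\Lambda_{12}\ot_{\cH^\Lambda_{22}}\cH^\Lambda_{21}\to\cH^\Lambda_{11}$ is an equivalence if and only if $\cN_\Lambda(X_1)\subset\cN_\Lambda(X_2)$.
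\end{enumerate}
In particular, suppose $Y$ is quasi-smooth, or both $\pi_i$ are quasi-smooth, or both $X_i$ are smooth. Then $\cH_{11}$ and $\cH_{22}$ are Morita equivalent over $Y$ if and only if $\cN(X_1)=\cN(X_2)$.
\end{theorem}

Take all three stacks smooth, $X_1=Y$, and $\Lambda$ the zero section. Then $\cH^\Lambda_{ij}=\qc(X_i\times_Y X_j)$ by \cite[Theorem 4.2.6]{AG}, and convolution is the usual one up to twists by dualizing line bundles. Thus (c) says that the conclusion of Theorem \ref{old} holds exactly when every arc in $Y$ lifts to $X$ after extension.

The closest earlier work is the theory of singular support for categories due to Arinkin and Gaitsgory \cite{Ari}; see the account in \cite{ICM}, and also \cite{dF}. It concerns proper maps, with smooth or quasi-smooth source, to a smooth base. The principle that the module theory of a smooth proper source depends only on its conormal Lagrangian is theirs, and we claim no novelty in that case. Related descent and tensor product formulas for smooth stacks appear in \cite{BNP} and \cite[Appendix C]{GLO}. To our knowledge, what is new is the treatment of non-proper maps, arbitrary singular sources and singular bases, together with the arc criterion that makes the answer exact.

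The proof reduces to the group of loops based at a smooth family of points of $Y$. Koszul duality then turns the question into one about descendable algebras in the sense of Mathew \cite{M}. We answer it by applying a theorem of Bhatt and Scholze \cite{BS} to conormal spaces.

\begin{remark}
One would like (b) to hold with no assumption at all. This is false, even with $X_1$ a point and $\pi_2$ finite, flat and quasi-smooth (Proposition \ref{counter}). We do not know whether ``smooth'' can be weakened to ``quasi-smooth'' in (3).
\end{remark}

\begin{remark}
For quasicoherent sheaves, the sharp statement is essentially known: for any morphism $\pi$ of perfect stacks, with no finiteness assumption, the conclusion of Theorem \ref{old} holds if and only if $\pi_*\cO_X$ is descendable. Sufficiency comes from descent for linear categories \cite[Section 3]{M}, and necessity from the compactness argument that opens Section \ref{necessity} (compare \cite[Proposition 5.20]{Aok2}). For finite type maps of Noetherian schemes, descendability amounts to lifting of arcs \cite[Theorem 11.26]{BS}. Faithfully flat ring maps need not be descendable \cite{Aok,Z}, so the flat Morita equivalence also stated in \cite{BFN2} requires a finiteness hypothesis. We will not use this remark.
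\end{remark}

\subsection{Applications}

First, we determine when the literal ind-coherent analogue of Theorem \ref{old} holds.

\begin{cor}
Let $\pi:X\to Y$ be a morphism of bounded stacks, and put $\cH=\qc^!(X\times_Y X)$.
\begin{enumerate}
\item The functor $\qc^!(X)\ot_\cH\qc^!(X)\to\qc^!(Y)$ is an equivalence if and only if every arc in $Y$ lifts to $X$ after extension.
\item Suppose $Y$ or $\pi$ is quasi-smooth. Then $\cH$ and $\qc^!(Y)$ are Morita equivalent over $Y$ if and only if arcs lift and $H^0(x^*\pi^*L_Y)\to H^0(x^*L_X)$ is injective for every arc $x$ in $X$. For smooth $X$ and $Y$, this means that $\pi$ is smooth and surjective.
\end{enumerate}
\end{cor}

\begin{proof}
The identity of $Y$ is quasi-smooth, and $\cN(Y)$ consists of the zero covectors along all arcs. Apply Theorem \ref{main}.
\end{proof}

Next, for smooth proper sources it is enough to look at points, however singular the base is. Conormal covectors at field-valued points are defined as for arcs.

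\begin{cor}\label{proper}
Let $X_1,X_2$ be smooth stacks, proper over an arbitrary stack $Y$. Then $\cH_{11}$ and $\cH_{22}$ are Morita equivalent over $Y$ if and only if $X_1$ and $X_2$ have the same conormal covectors at field-valued points.
\end{cor}

\begin{proof}
Constant arcs give necessity. For sufficiency, we check that $(y,\xi)$ is conormal to $X_i$ as soon as its generic point is. A generic lift killing $\xi$ exists over a finite field extension, and it extends to an arc $x$ by properness. Since $X_i$ is smooth, $H^0(x^*L_{X_i})$ is torsion free, so $x$ kills $\xi$.
\end{proof}

For example, let $Y$ be the variety of $m\times n$ matrices of rank at most one, with $m,n\geq2$. At the origin, the covectors conormal to its two small resolutions are the matrices of rank less than $m$ and of rank less than $n$. So the resolutions give Morita equivalent categories over $Y$ exactly when $m=n$.

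For singular sources, points do not suffice even in the proper case. Consider the curves $\{a^mb=0\}\subset\bA^2$ for $m\geq 2$. Their nonzero conormal covectors lie along arcs in the line $b=0$, where they form the module $V\cdot a^m\,db$. These curves all have the same conormal covectors at points, but no two of their convolution categories are Morita equivalent over $\bA^2$.

Finally, let $G$ be a reductive group, and consider the Grothendieck--Springer map $\widetilde G/G\to G/G$. Its convolution category is the affine Hecke category $\cH^{\mathit{aff}}$, whose module theory is raised as a problem in \cite{BFN2}. Let $\Lambda\subset T^*(G/G)$ consist of the pairs $(g,\xi)$ such that $\xi$ is fixed by $g$ and vanishes on the Lie algebra of a Borel subgroup containing $g$. By the proof of Corollary \ref{proper}, $\cN(\widetilde G/G)$ consists of all arcs in $\Lambda$. Hence Theorem \ref{main} gives the following.

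\begin{cor}
Let $X$ be any bounded stack over $Y=G/G$. Over $Y$, the category $\cH^{\mathit{aff}}$ is Morita equivalent to $\qc^!(X\times_YX)$ if and only if $\cN(X)$ consists of exactly the arcs in $\Lambda$. It is Morita equivalent to the subcategory with singular support over $\Lambda$ if and only if $\cN(X)$ contains these arcs.
\end{cor}

\section{Morita equivalence via loop groups}

Gradings are cohomological, and $\thick(-)$ denotes closure under shifts, cones and retracts. The facts (D1)--(D3) about descendability, and the algebraic results we need, are collected in Section \ref{algebras}.

\subsection{Kernels and supports}\label{kernels}

For stacks $S,S'$ over $Y$, put $\cH_{SS'}=\qc^!(S\times_YS')$, with an index $i$ standing for $X_i$. Under convolution, these are the morphism categories of an $(\oo,2)$-category \cite[Chapter 5]{GR}, and we call their objects \emph{kernels}. Both $\qc^!(S)$ and $\qc(S)$ map monoidally to $\cH_{SS}$, by $\Delta_*$ and $\Delta_*(-\ot\omega_S)$.

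The graph of a morphism $f:S'\to S$ over $Y$ defines two kernels, which we denote by the functors $f_*$ and $f^!$ that they induce. If $f$ is a closed embedding, then $f^!$ is right adjoint to $f_*$. If $f$ is affine and quasi-smooth, with relative dualizing line $\omega_f$, then $f^!$ has the right adjoint
$$
f_\bullet=f_*(\omega_f^{-1}\ot-),\qquad\text{and}\qquad f_\bullet f^!\simeq f_*\cO_{S'}\ot-.
$$
These adjunctions are compatible with base change and external products \cite[Sections 3, 4 and 7]{indcoh}. They therefore commute with convolution on the right, and are adjunctions of kernels.

Fix a smooth surjection $U\to Y$ from an affine scheme. Put $X_i'=X_i\times_YU$, and let $S_i\to X_i'$ be the disjoint union of a finite affine open cover. Assumptions (1)--(3) pass to $S_i\to U$. A covector on $U$ that dies on $X_i'$ dies in $\Omega_{U/Y}$, so it comes from $Y$. Moreover, smooth pullback is injective on covectors, and arcs lift along smooth surjections. Hence the covectors on $U$ conormal to $S_i$ are exactly the pullbacks of members of $\cN(X_i)$, and the inclusions in Theorem \ref{main} can be tested on $S_i\to U$.

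In the setting of (c), we choose $U$ \'etale over $\bA^n$, and homogeneous equations $\lambda_1,\dots,\lambda_r$ for $\Lambda\times_YU\subset T^*U$. For schemes $S,S'$ over $U$, the commutative group $0\times_{\bA^n}0$ acts on $S\times_{\bA^n}S'$, and so on its open subscheme $S\times_US'$. Hence $\cO(T^*U)$, with linear functions in degree $2$, acts on the objects of $\qc^!(S\times_US')$. Pullbacks respect these operators, and so does convolution in each variable. For smooth $S,S'$, they are the operators defining singular support \cite[Section 5]{AG}.

Now $!$-pullback along a surjection is conservative \cite[Proposition 8.1.2]{indcoh}. So a kernel lies in $\cH^\Lambda$ if and only if its base change to $U$ vanishes upon inverting any one $\lambda_j$. The inclusion of $\cH^\Lambda$ thus has a continuous right adjoint $\Gamma$, given over $U$ by local cohomology, and both $\cH^\Lambda$ and $\ker\Gamma$ are two-sided ideals. It follows that $\cH^\Lambda\simeq\cH/\ker\Gamma$ has a convolution with units $\Gamma(\one)$, and that all kernels act on it.

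We treat all parts of the theorem together. For (c), read $\cH^\Lambda$ for $\cH$ in the next display. For (a) and (b), the list of the $\lambda_j$ is empty. Consider the convolution functor
$$
\mu_S:\cT(S)=\cH_{S2}\ot_{\cH_{22}}\cH_{21}\longrightarrow\cH(S)=\cH_{S1},
$$
and let $\nu_S$ be its right adjoint, which need not be continuous. Put $\cF(S)=\cT(S)\times\cH(S)$. Let $\Phi_S$ be the exact endofunctor of $\cF(S)$ given by the cone of the unit on the first factor and the cone of the counit on the second. Thus $\mu_S$ is an equivalence if and only if $\Phi_S=0$.

Kernels act on the left, commuting with $\mu$. If a kernel $K$ has a left adjoint, then passing to right adjoints shows that $K*-$ also commutes with $\nu$, compatibly with units and counits. In particular:
\begin{equation}\label{commute}
\text{$\Phi$ commutes with $f_\bullet$, and with $f^!$ for $f$ a closed embedding.}
\end{equation}
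Likewise, $\Phi_S$ is linear over perfect complexes on $S$.

\begin{lemma}\label{smooth}
Let $f:S'\to S$ be smooth and affine. If $\Phi_S=0$, then $\Phi_{S'}=0$. The converse holds if $f$ is surjective and $S'$ is an affine scheme.
\end{lemma}

\begin{proof}
The functor $f_\bullet$ is conservative on $\cH_{S'j}$ by \cite[Proposition 4.5.3]{indcoh}. So the image of $f^!$ generates $\cH_{S'j}$ under colimits, and hence generates $\cT(S')$. Thus $f_\bullet$ is conservative on $\cF(S')$, and \eqref{commute} gives the first claim. If $\Phi_{S'}=0$, then $\Phi_S$ kills every object $f_\bullet f^!s=f_*\cO_{S'}\ot s$. The second claim now follows from (D3).
\end{proof}

\subsection{A criterion in terms of loop groups}

Let $W=\Spec O$ be a smooth affine scheme. For a map $x:W\to S$ to an affine scheme, let $\gamma_x:W\to S\times W$ be its graph, and put
$$
G_x=W\times_{S\times W}W,\qquad \cA_x=\qc^!(G_x).
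$$
Here $G_x$ is the group over $W$ of loops based at $x$, and $\cA_x$ is an $O$-linear monoidal category under convolution.

For $u:W\to U$, pushforward along $G_u\to W\times_YW$ is monoidal, so $\cA_u$ acts on $\cF(W)$. If $S$ lies over $U$ and $x$ lifts $u$, let $B_x\in\cA_u$ be the pushforward of $\omega_{G_x}$. It is an algebra, and by base change it acts as $\gamma_x^!\gamma_{x*}$. A map $q:W'\to W$ of smooth affine schemes is quasi-smooth, and $G_{uq}=G_u\times_WW'$. For $K\in\cA_{uq}$, the object $q_\bullet K\in\cA_u$ acts as $q_\bullet(K*q^!-)$.

Define a thick right ideal of $\cA_u$ by
$$
\cI_u=\thick\{\,q_\bullet B_{x_2}*K\,\},
$$
where $K\in\cA_u$, and $(q,x_2):W'\to W\times_US_2$ runs over maps from smooth affine schemes. Let $\kappa\in\cA_u$ be the convolution of the cones of the $\lambda_j$ acting on the unit. Thus $\kappa=\one$ when there is no support condition.

\begin{prop}\label{criterion}
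Suppose there is an $h$-cover $x_1:W\to S_1$ by a smooth affine scheme, with image $u$ in $U$, such that $\kappa*B_{x_1}\in\cI_u$. Then $\mu_{X_1}$ is an equivalence.
\end{prop}

\begin{proof}
Clearly $\Phi_{X_2}=0$, so $\Phi_{S_2\times W'}=0$ for all smooth affine $W'$ by Lemma \ref{smooth}. The action of $q_\bullet B_{x_2}$ is $q_\bullet\gamma_{x_2}^!\gamma_{x_2*}q^!$. Hence \eqref{commute} gives
\begin{equation}\label{ideal}
\Phi(K*s)=0\qquad\text{for all }K\in\cI_u,\ s\in\cF(W).
\end{equation}

Write $\gamma=\gamma_{x_1}$, and let $p:S_1\times W\to S_1$ be the projection. Given $s\in\cF(S_1)$, put $\tilde s=\gamma_*\cO_W\ot p^!s$, using the action of quasicoherent sheaves. By adjunction, $\gamma^!\tilde s$ is a retract of $B_{x_1}*\gamma^!\tilde s$. Since $\kappa$ is dualizable, \eqref{commute} and \eqref{ideal} give
$$
\kappa*\gamma^!\Phi(\tilde s)\simeq\Phi(\kappa*\gamma^!\tilde s)=0.
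$$
Inverting any $\lambda_j$ kills $\cF(W)$, so $\kappa*-$ is conservative there. Thus $\gamma^!\Phi(\tilde s)=0$.

Let $J$ be the ideal of the graph. Its elements act by zero on $\tilde s$, hence on $\Phi(\tilde s)$. So the local cohomology object $\Gamma_J\omega\in\qc^!(S_1\times W)$ acts as the identity on $\Phi(\tilde s)$. On the other hand, $\Gamma_J\omega$ is built by shifts and colimits from $\gamma_*\omega_W$ \cite[Proposition 4.1.7]{indcoh}, which acts as $\gamma_*\gamma^!$. Therefore $\Phi(\tilde s)=0$.

Applying $p_\bullet$, we find $\Phi(x_{1*}\cO_W\ot s)=0$ for every $s$. Since $S_1$ is bounded, $x_{1*}\cO_W$ is descendable by (D1) and (D2). Hence $\Phi_{S_1}=0$, and Lemma \ref{smooth} concludes the proof.
\end{proof}

We now verify this criterion in each case, assuming the inclusion of conormal arcs. Proposition \ref{koszul} below identifies $\cA_u$ with modules over a commutative algebra $R_u$, and $B_x$ with a commutative $R_u$-algebra. We write $\ot$ for the tensor product over $R_u$. It has the same unit as $*$, but in general it is a different product.

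In each case we apply Proposition \ref{descend} once. We choose the cover $x_1$ by Lemma \ref{covers}, so that the condition on projective dimension in that proposition holds.

\subsection{Morita equivalence for a smooth base or a smooth source}\label{smoothcase}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(c)]
Here $U$ is \'etale over $\bA^n$, so $*$ agrees with $\ot$. Proposition \ref{descend} provides an algebra $B=q_\bullet B_{x_2}$ such that $\kappa\ot B_{x_1}$ lies in the thick subcategory generated by $B$-modules. Any $B$-module $K$ is a retract of $B\ot K\in\cI_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)(3)]
Let $B=q_\bullet B_{x_2}$ be as in Proposition \ref{descend}, and put $I=\fib(R_u\to B)$. By (D1), the composite $I^{\ot d}\to R_u\to B_{x_1}$ is null for some $d$. So the unit of $B_{x_1}$ factors through the cone $C$ of $I^{\ot d}\to R_u$. This cone is an iterated extension of the objects $B\ot I^{\ot i}$ for $0\leq i<d$.

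Since $S_2$ is smooth, $B$ is a finite Koszul complex. It therefore lies in $\thick\{R_u\ot_ON\}$, where $N$ runs over $O$-modules. The same is then true of each $I^{\ot i}$. Hence
$$
C\in\thick\{B\ot_ON\}\subset\cI_u,
$$
because $B\ot_ON=B*(\one\ot_ON)$. Finally, the identity of the algebra $B_{x_1}$ factors as
$$
\one*B_{x_1}\to C*B_{x_1}\to B_{x_1}*B_{x_1}\to B_{x_1},
$$
and so $B_{x_1}\in\cI_u$.
\end{proof}

\subsection{Morita equivalence for a quasi-smooth base or morphism}

Choose a closed embedding $U\to M=\bA^n$. Let $m:W\to M$ be its composite with $u$, and $\phi:G_u\to G_m$ the induced homomorphism. Base change gives
$$
\phi^!(\phi_*K*K')\simeq K*\phi^!K'.
$$
Define $\cI_m$ using $S_2\to M$. The schemes $W\times_US_2$ and $W\times_MS_2$ have the same classical truncation, so $\cI_m$ is generated by the objects $\phi_*q_\bullet B_{x_2}*K'$. Therefore $\phi^!\cI_m\subset\cI_u$. Note also that a covector on $M$, along an arc in $U$, is conormal to $S_i$ if and only if its restriction to $U$ is.

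\begin{proof}[Proof of Theorem \ref{main}(b)(1)]
The first argument of Section \ref{smoothcase}, applied to $S_1,S_2\to M$, gives $\phi_*B_{x_1}\in\cI_m$. Hence $B_{x_1}*\phi^!\one\in\cI_u$, and it suffices to see that $\one\in\thick(\phi^!\one)$.

Since $U$ is quasi-smooth, $u^*L_U=[P\to m^*\Omega_M]$ with $P$ finite projective. The generators $P^\vee[-3]$ of $R_u$ are odd. The powers of the ideal they generate thus form a finite filtration of $R_u=\one$, with quotients $\bigwedge^iP^\vee[-3i]\ot_OR_m$. As $R_m=\phi^!\one$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)(2)]
Choose the affine opens that make up $S_1$ to be derived zero loci of functions on schemes $U\times\bA^l$. Lifting these functions to $M\times\bA^l$, we obtain $S_1=U\times_MS_1^\sharp$. Let $x_1^\sharp$ be the composite $W\to S_1\to S_1^\sharp$.

A covector on $M$ along an arc of $W$ that dies on $S_1^\sharp$ also dies on $S_1$, so it is conormal to $S_2$. The first argument of Section \ref{smoothcase}, applied to $S_1^\sharp,S_2\to M$, therefore gives $B_{x_1^\sharp}\in\cI_m$. Since $G_{x_1}=G_u\times_{G_m}G_{x_1^\sharp}$, we conclude that $B_{x_1}\simeq\phi^!B_{x_1^\sharp}\in\cI_u$.
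\end{proof}

\subsection{Necessity of the conormal condition}\label{necessity}

\begin{proof}[Proof of Theorem \ref{main}(a), and of necessity in (c)]
By Lemma \ref{smooth}, $\mu_{S_1}$ is an equivalence. Push $\omega_{S_1}$ forward along the graph $S_1\to S_1\times_UX_1'$, and take successive cones of the $\lambda_j$. Since $S_1$ is bounded, the result is a coherent, hence compact, object $\delta$ of $\cH(S_1)$.

Let $a_n$ be the functor from the $n$th term of the bar construction to its colimit $\cT(S_1)\simeq\cH(S_1)$, and $a_n^R$ its right adjoint. Then $\delta$ is the geometric realization of the objects $a_na_n^R\delta$. By compactness, it is a retract of a finite skeleton. Each $a_n$ factors through $a_0$, so
\begin{equation}\label{finite}
\delta\in\thick\big(\text{image of }\cH_{S_12}\ot\cH_{21}\to\cH_{S_11}\big).
\end{equation}

\emph{Passage to loop groups.} In (c), put $M=U$. In (a), choose a closed embedding $U\to M=\bA^n$. Let $x_1:W\to S_1$ be a smooth affine $h$-cover, with image $m$ in $M$. We form the algebras $B_x$ over $M$, where $*=\ot$.

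The convolution in \eqref{finite} factors through convolution over $U$, and pushforward to fiber products over $M$ respects convolution. Push \eqref{finite} forward to $S_1\times_MX_1'$, and then pull back along the map $G_m\to S_1\times_MX_1'$ given by $x_1$. By base change, $\delta$ becomes $\kappa\ot B_{x_1}$. Put $Z=W\times_MX_2'$, on which $G_m$ acts, and consider
$$
G_m\xleftarrow{\ p\ }G_m\times_WZ\xrightarrow{(\mathrm{pr},\,\mathrm{act})}Z\times Z.
$$
By base change again, $\kappa\ot B_{x_1}$ lies in the thick subcategory generated by the objects $p_*(\mathrm{pr},\mathrm{act})^!K$ with $K\in\qc^!(Z\times Z)$.

The scheme $Z$ is bounded, because $X_2'$ is bounded and $m$ has finite Tor dimension. So $\omega_Z$ is coherent. Lemma \ref{covers} gives a map $f=(q,x_2):W'\to Z$ from a smooth affine scheme such that $\omega_Z\in\thick(\text{image of }f_*)$, and such that the underived pullback $x_2^*\Omega_{X_2'}$ has projective dimension at most one. We may assume that $x_2$ factors through $S_2$. Since $K=\mathrm{pr}_1^!\omega_Z\ot^!K$, the projection formula lets us restrict to those $K$ that are pushed forward from $W'\times Z$.

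For such $K$, base change writes $p_*(\mathrm{pr},\mathrm{act})^!K$ in the form $q_\bullet o^!K'$, where $o:G_{mq}\to W'\times_MX_2'$ is the orbit map of $x_2$. This map is a base change of the graph of $x_2$. So it is a closed embedding, and $o^!o_*\simeq-*B_{x_2}$. As $o^!K'$ is a retract of $o^!o_*o^!K'$, we conclude that
\begin{equation}\label{Bmod}
\kappa\ot B_{x_1}\in\thick(B\text{-modules}),\qquad B=q_\bullet B_{x_2}.
\end{equation}

\emph{Restriction to an arc.} Take a member of $\cN(X_1)$, lying in $\Lambda$ in case (c). After extension, it is represented by an arc $\Spec V\to W$ and a covector $\xi\in\Omega_M\ot V$ that dies on $S_1$ and satisfies $\lambda_j(\xi)=0$. Let $\beta$ be a variable of degree $2$. Then $\beta\xi$ defines an algebra map $R_m\to V[\beta^{\pm1}]$, and the conditions on $\xi$ allow us to extend it to $\kappa\ot B_{x_1}$. Tensoring \eqref{Bmod} with $V[\beta^{\pm1}]$ and passing to a retract gives
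\begin{equation}\label{arc}
V[\beta^{\pm1}]\in\thick(B_V\text{-modules}),\qquad B_V=B\ot V[\beta^{\pm1}].
\end{equation}

Choose a finite projective resolution $0\to P\xrightarrow{d}E^0\to x_2^*\Omega_{X_2'}\to0$, and a lift $\alpha:q^*m^*\Omega_M\to E^0$ of the codifferential. The map $x_2^*L_{X_2'}\to[P\to E^0]$ makes $B_{x_2}$ an algebra over the Koszul complex of the equation $\alpha(\eta)=dt$. Here $\eta$ is a variable covector, $t$ is a variable section of $P$, and their coordinates have degree $2$. Now set $\eta=\beta\xi$ and rescale the remaining generators by $\beta^{-1}$. We see that the cohomology of any $B_V$-module is a module over the coordinate ring $C$ of the classical $V$-scheme
$$
\{(w',t)\ :\ w'\in W'\times_W\Spec V,\ \ t\in P_{w'},\ \ \alpha(\xi)=dt\}.
$$
This ring is of finite type over $V$.

Let $\varpi$ be a uniformizer, and suppose $\varpi^e\in\varpi^{e+1}C$ for some $e$. Then $\varpi^e$ kills every $\varpi$-power torsion $C$-module. In particular, it kills the cohomology of $N\ot_V(V[\varpi^{-1}]/V)$ for every $B_V$-module $N$. The complexes $N$ for which this cohomology is killed by some power of $\varpi$ form a thick subcategory that does not contain $V[\beta^{\pm1}]$. This contradicts \eqref{arc}.

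Hence $\varpi$ is not a unit in the torsion-free quotient of $C$. So some irreducible component of $\Spec C$ dominates $\Spec V$ and meets the closed fiber. Choose a discrete valuation ring dominating the reduced local ring of this component at a point of that fiber. It is an extension of $V$, and it carries a lift of our arc to $X_2'$ that kills $\xi$.
\end{proof}

\subsection{Failure of Morita equivalence in general}

\begin{prop}\label{counter}
Let $Y=\Spec k[a,b]/(a,b)^2$, let $X_1=\Spec k$, and let $X_2\to Y$ be obtained by adjoining square roots of $a$ and $b$. Then $\cN(X_1)=\cN(X_2)$, but $\mu$ is not an equivalence.
\end{prop}

\begin{proof}
All arcs are constant, and both codifferentials vanish along them. So every covector is conormal to both $X_i$.

Let $u$ and $x_2$ be the $k$-points of $Y$ and $X_2$, so that $\cH_{11}=\cA_u=\Mod(R_u)$. The categories $\cH_{12}$ and $\cH_{21}$ are generated by skyscraper sheaves, whose convolution is $B_{x_2}=R_u\ot_{R_{x_2}}k$. Since $Y$ is not a complete intersection, its tangent complex at $u$ has a nonzero class in degree $2$. Since $\pi_2$ is quasi-smooth, this class lifts to the tangent complex of $X_2$. It gives a polynomial generator $\zeta\in H^4(R_u)$ that vanishes in $B_{x_2}$. Inverting $\zeta$ therefore kills the image of $\mu$, but it does not kill the unit $R_u$.
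\end{proof}

\section{Algebras and descendability}\label{algebras}

Following \cite{M}, a commutative algebra $A$ in a stable symmetric monoidal $\oo$-category is \emph{descendable} if the unit lies in the thick subcategory generated by $A$-modules. A map of commutative algebras is descendable if its target is descendable in modules over its source. An \emph{$h$-cover} is a finite type map along which every arc lifts after extension; for Noetherian schemes this is the usual notion \cite[Section 2]{R}. We use the following known results.

\begin{enumerate}
\item[(D1)] An algebra $A$ is descendable if and only if $\fib(\one\to A)^{\ot d}\to\one$ is null for some $d$. Descendability is preserved by exact symmetric monoidal functors and by composition. If $A$ maps to a descendable algebra, then $A$ is descendable. If $A$ is a bounded connective commutative dg algebra, then $A\to H^0(A)$ is descendable \cite[Section 3]{M}.
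\item[(D2)] If $f$ is an $h$-cover of classical Noetherian schemes, then $f_*\cO$ is descendable \cite[Proposition 11.25]{BS}.
\item[(D3)] If $f$ is a faithfully flat map from a Noetherian affine derived scheme of finite dimension to a perfect stack, then $f_*\cO$ is descendable \cite[Theorem 1.1]{J}.
\end{enumerate}

The next statement is a standard form of Koszul duality. We recall the argument in order to record its functoriality.

\begin{prop}\label{koszul}
For $x:W=\Spec O\to S$ as above, put $R_x=\Sym_O((x^*L_S)^\vee[-2])$. There is an $O$-linear equivalence $\cA_x\simeq\Mod(R_x)$ with the following properties.
\begin{enumerate}
\item The map $\one\to\omega_{G_x}$ corresponds to the augmentation $R_x\to O$.
\item For a map $S\to S'$, pushforward and $!$-pullback of sheaves on the loop groups are extension and restriction of scalars.
\item For $q:\Spec O'\to W$, the functor $q_\bullet$ is restriction along $R_x\to R_{xq}=R_x\ot_OO'$.
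\item If $S$ is \'etale over $\bA^n$, the equivalence is monoidal.
\end{enumerate}
In particular, if $x$ lifts $u:W\to U$, then $B_x$ with its unit corresponds to
$$
R_u\ot_{R_x}O=\Sym_O(F^\vee[-2]),\qquad F=\fib(u^*L_U\to x^*L_S).
$$
\end{prop}

\begin{proof}
Put $L=x^*L_S$. The Hochschild--Kostant--Rosenberg theorem \cite{BN} identifies $G_x$ with $\Spec\Sym_O(L[1])$ as a pointed scheme over $W$, naturally in $S$. Addition on the latter gives $\cA_x$ a symmetric monoidal structure with the same unit $\one=e_*\omega_W$. The section $e$ is an isomorphism on classical truncations, so $\one$ is a compact generator. Hence $e^!$ identifies $\cA_x$ with modules over the commutative algebra $\End(\one)$.

This algebra is the dual of the coalgebra $O\ot_{\Sym(L[1])}O=\Sym(L[2])$. Represent $L$ by finite projective modules in degrees $\leq0$. Then $\Sym(L[2])$ is finite projective in each degree, and in characteristic zero its dual is $R_x$. The termwise tensor products here are derived ones, since $O$ has finite global dimension.

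Pushforward along linear maps and the functor $q^!$ are symmetric monoidal, so they are extensions of scalars. Passing to right adjoints gives (2) and (3), and (1) is the case $S'=\Spec k$ of (2). For (4), the group $G_x$ is a loop group of the additive group $\bA^n$, so its two group laws agree.
\end{proof}

\begin{lemma}\label{covers}
Let $Z$ be a separated scheme and $\cE$ a coherent sheaf on its classical truncation. Call $f:W\to Z$ \emph{adapted} if $W$ is a smooth affine scheme and the underived pullback of $\cE$ has projective dimension at most one. Then $Z$ has an adapted $h$-cover. Moreover, each coherent complex on $Z$ lies in the thick subcategory generated by the image of $f_*:\qc^!(W)\to\qc^!(Z)$, for some adapted $f$.
\end{lemma}

\begin{proof}
Let $Z_0\subset Z$ be an integral closed subscheme. Blow up the first nonzero Fitting ideal of $\cE|_{Z_0}$ and resolve singularities, to obtain $g:Z_1\to Z_0$. Locally on $Z_1$, a presentation matrix of $g^*\cE$ has a nonzero minor of maximal size that divides all the other minors of that size. By Cramer's rule, the image of this matrix is free. So the affine opens of $Z_1$ are adapted. Letting $Z_0$ run over the irreducible components gives an $h$-cover.

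The map $\cO_{Z_0}\to g_*\cO_{Z_1}$ is generically an isomorphism. By d\'evissage, any coherent complex therefore lies in the thick subcategory generated by finitely many of the $g_*\cO_{Z_1}$. Resolve each $\cO_{Z_1}$ by the \v Cech complex of a finite affine cover, which may be taken as fine as we like. Let $W$ be the disjoint union of the members of these covers.
\end{proof}

We can now prove the result that converts arcs into descendability. Let $S_1,S_2\to U$ be any maps of affine schemes, and let $x_1:W=\Spec O\to S_1$ be any map from a smooth affine scheme, with image $u$ in $U$. Represent
$$
F=\fib(u^*L_U\to x_1^*L_{S_1})=[\cdots\to F^{-1}\to F^0\to F^1]
$$
by the pullback of a complex of vector bundles on the classical truncation of $S_1$. If $U$ is smooth, let $\kappa$ be the Koszul algebra over $R_u$ on homogeneous functions $\lambda_j$ on $T^*U$. Otherwise, there are no $\lambda_j$ and $\kappa=R_u$.

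\begin{prop}\label{descend}
Assume that $U$ or $S_2$ is smooth, and that the cokernel of $F^{-1}\to F^0$ has projective dimension at most one. Assume also that, along any arc of $W$, every covector on $U$ that dies under $x_1$ and is a zero of all the $\lambda_j$ is conormal to $S_2$. Let $(q,x_2):W'\to W\times_US_2$ be a smooth affine $h$-cover, and put $B=q_\bullet B_{x_2}$. Then
$$
\kappa\ot B_{x_1}\longrightarrow\kappa\ot B_{x_1}\ot B
$$
is descendable.
\end{prop}

\begin{proof}
Write $W'=\Spec O'$, and represent $E=x_2^*L_{S_2}$ by finite projective modules in degrees $\leq0$. The image $P$ of $F^{-1}$ in $F^0$ is projective, and
$$
\bar F=\tau^{\geq0}F=[P\to F^0\to F^1].
$$
The composite $F\ot_OO'\to q^*u^*L_U\to E$ factors through a module in degree zero, because $U$ or $S_2$ is smooth. It therefore factors through a chain map $\alpha:\bar F\ot_OO'\to E$. If $U$ is smooth, we take $\alpha$ to be induced by the factorization $\bar F\to u^*L_U$. Put
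$$
A=\Sym_O(\bar F^\vee[-2]),\qquad A'=(A\ot_OO')\ot_{\Sym(E^\vee[-2])}O',
$$
the second tensor product being formed along $\alpha^\vee$, and put
$$
D=\Sym_O([F^0\to F^1]^\vee[-2]).
$$
If $U$ is smooth, these are $R_u$-algebras, and we replace all three by their tensor products with $\kappa$. The map in the statement is a base change of $A\to A'$. By (D1), it suffices to map $A'$ to a descendable $A$-algebra.

Let $N$ be the classical subscheme of the total space of $F^0$ defined by $d\xi=0$ and $\lambda_j(\xi)=0$. Let $N'$ be the classical scheme of triples
$$
(\xi,w',t),\qquad (\xi,w')\in N\times_WW',\quad t\in E^{-1}_{w'},\quad \alpha(\xi)=dt.
$$
Regard their coordinate rings as dg algebras with zero differential, by placing the coordinates of $\xi$ and $t$ in degree $2$. We obtain maps
$$
A\longrightarrow D\longrightarrow\cO(N)\longrightarrow\cO(N').
$$
The section $t$ is a nullhomotopy of the composite $E^\vee[-2]\to A\ot_OO'\to\cO(N')$. It thus gives a map of $A$-algebras $A'\to\cO(N')$. It remains to check that the three displayed maps are descendable.

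The first is the quotient by the ideal generated by the odd module $P^\vee[-3]$. This ideal is nilpotent, so $A$ is a finite extension of $D$-modules.

For the other two, note that the algebras carry a weight grading coming from symmetric powers. Shifting the part of weight $i$ by $2i$ is a symmetric monoidal autoequivalence of graded complexes. Forgetting the weights is symmetric monoidal and detects null maps of graded modules, since a graded module is a retract of the module coinduced from its underlying one. By (D1), we may therefore place the coordinates of $\xi$ and $t$ in degree zero and ignore the weights.

Then $D$ is a bounded connective Koszul complex with $H^0(D)=\cO(N)$, so the second map is descendable. For the third, an arc in $N$ defines a covector on $U$ that dies under $x_1$ and is a zero of the $\lambda_j$. By assumption, after extension it dies on some lift to $S_2$. After a further extension, the resulting arc in $W\times_US_2$ lifts to $W'$. The vanishing of the covector then says that $\alpha(\xi)=dt$ for some $t$. Thus $N'\to N$ is an $h$-cover, and (D2) completes the proof.
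\end{proof}

\end{document}
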